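\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem*{indep}{Independence Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\text{$c$-}\!\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\el}{\mathrm{ell}}

\title[Congruences and automorphic induction]
{Congruences in the local Langlands correspondence via automorphic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field and $\ell$ a prime other than its
residual characteristic. We give a short proof that two irreducible
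representations of the Weil group of $F$ are congruent modulo $\ell$ exactly
when the corresponding cuspidal representations of $\GL_n(F)$ are congruent.
The proof is an induction on $n$. It rests on the linear independence of
twisted characters on the $\ell$-regular elliptic set, and needs no explicit
description of the correspondence.
\end{abstract}

\maketitle

Throughout, $F$ is a non-Archimedean local field of any characteristic, with
residual characteristic $p$ and Weil group $\mathcal W_F$, and $\ell$ is a
prime different from $p$. We choose an arbitrary field isomorphism
$\mathbb C\cong\Ql$ and treat it as an identification. All representations are
smooth. Write $\mathcal G_n(F)$ for the set of classes of irreducible
$n$-dimensional representations of $\mathcal W_F$ with determinant of finite
order, or equivalently with finite image. Write $\mathcal A_n(F)$ for the set
of classes of irreducible cuspidal representations of $\GL_n(F)$ with central
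character of finite order. The Langlands correspondence restricts to a
bijection $\sigma\mapsto{}^L\sigma$ from $\mathcal G_n(F)$ to $\mathcal A_n(F)$.

Reducing a stable lattice, one obtains from $\sigma\in\mathcal G_n(F)$ a
semisimple $\Fl$-representation $[\sigma]^{\mathrm{ss}}_\ell$, and from
$\pi\in\mathcal A_n(F)$ an irreducible $\Fl$-representation $[\pi]_\ell$. On
either side, two representations are \emph{congruent} when these reductions are
isomorphic. Our object is a new proof of the following result, stated as in
Bushnell and Henniart \cite{BHc}.

\begin{main}
For all $\sigma_1,\sigma_2\in\mathcal G_n(F)$,
\[
\sigma_1\equiv\sigma_2\pmod\ell\quad\Longleftrightarrow\quad
{}^L\sigma_1\equiv{}^L\sigma_2\pmod\ell .
\]
\end{main}

The argument has two steps. On either side, the members of a congruent pair
differ by a character of $\ell$-power order, or else both are induced from a
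tame cyclic extension of prime degree (\S2). In the first case there is nothing
to prove. In the second we lower $n$, by showing that automorphic induction
preserves and reflects congruence, up to Galois conjugacy. The reason is that
two cuspidal representations are congruent precisely when their twisted
characters are \emph{proportional} on the $\ell$-regular elliptic set (\S3).
The transfer factor and the constant in the automorphic induction identity have
no effect on proportionality, so we never have to compute them.

The theorem goes back to Vign\'eras \cite{V2}, whose proof combines a global
argument with a counting argument; see also Khare \cite{Kh}. Dat \cite{D2}
realizes the modular correspondence in the cohomology of the Lubin--Tate tower.
Far-reaching integral forms of the correspondence have since been constructed,
with correspondingly more machinery, by Helm and Moss \cite{HM} and by Fargues
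and Scholze \cite{FS}. The closest proof to ours is that of \cite{BHc}. It
deduces the theorem from the Ramification, Tame Parameter and Comparison
Theorems of the memoir \cite{BHe}, which describe the correspondence in terms
of simple types. We use none of these, nor any other statement relating the
type of ${}^L\sigma$ to $\sigma$. We also dispense with endo-classes, the
explicit correspondence in level zero, and the classifications of Green and
James.

Several ideas are borrowed. Descending through tame cyclic extensions, and
testing a character identity against a simple character, are the methods of
\cite{BHt} and \cite{BHe}. Brauer characters of $p$-adic groups are due to
Vign\'eras and Dat \cite{D1}. They were used to carry congruences across the
Jacquet--Langlands correspondence by Dat \cite{D1} and by M\'inguez and
S\'echerre \cite{MS}. What we add is the twisted independence statement of \S3
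and the observation that, together with \S2, it suffices.

The proof has three substantial inputs: the construction of cuspidal
representations by compact induction (1.2), the local integrability of
characters (3.1), and the Langlands correspondence with its compatibility with
cyclic automorphic induction (4.1). These are deep, but they are standard
theorems on complex representations, and $\ell$ plays no part in them.

\section{Reduction modulo $\ell$}

Nothing in this section is new. We write $G=\GL_n(F)$, and $U_F^1$ for the
group of $1$-units of $F$. A character of $F^\times$ is \emph{tame} if it is
trivial on $U^1_F$. Characters of $F^\times$ are regarded as characters of $G$
through the determinant, and of $\mathcal W_F$ through class field theory. We
omit ``mod $\ell$'' from congruences.

\subsection{}
Let $\Zl$ be the valuation ring of $\Ql$ and $\mathfrak P$ its maximal ideal. A
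\emph{lattice} in a finite-dimensional $\Ql$-space is a finitely generated
$\Zl$-submodule $L$ which spans it. Such a module is free. We put
$\widetilde L=L/\mathfrak PL$, and a tilde always denotes reduction modulo
$\mathfrak P$. We use the following facts on representations with finite image
\cite[\S\S15--16]{Se}.

\begin{enumerate}
\item The semisimplified reduction does not depend on the stable lattice.
Congruence is preserved by restriction, and by induction from a subgroup of
finite index.
\item An irreducible representation has irreducible reduction if its dimension
is divisible by the $\ell$-part of the order of its image.
\item An irreducible representation $\alpha$ of a pro-$p$ group has irreducible
reduction, and congruent representations of such a group are equivalent. The
functor $V\mapsto V^\alpha$ of $\alpha$-isotypic vectors is given by an
idempotent with coefficients in $\Zl$. It is therefore exact and commutes with
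reduction, on all smooth representations.
\end{enumerate}

\begin{lem}
Let $\Lambda_1\equiv\Lambda_2$ be representations, with finite image, of a
group $J$. Suppose both are irreducible on a normal pro-$p$ subgroup $J^1$.
Then $\Lambda_2\cong\xi\otimes\Lambda_1$, for a character $\xi$ of $J/J^1$ of
$\ell$-power order.
\end{lem}

\begin{proof}
The restrictions to $J^1$ are equivalent, so Schur's Lemma gives
$\Lambda_2\cong\xi\otimes\Lambda_1$ for a character $\xi$ of $J/J^1$ of finite
order. The reductions are irreducible on $J^1$. An isomorphism
$\tilde\xi\otimes\widetilde\Lambda_1\to\widetilde\Lambda_1$ is therefore a
scalar, and so $\tilde\xi=1$.
\end{proof}

\subsection{}
We state what we need from Bushnell and Kutzko
\cite[\S\S5.1, 5.2, 6.2, 8.4]{BK}. For the formulation in terms of a simple
character, see also \cite[\S\S2--3]{BHi}.

Every $\pi\in\mathcal A_n(F)$ contains a simple character $\theta$, possibly
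trivial. This is a character of a compact open subgroup $H^1$ of $G$. It comes
with a field $K$, $F\subset K\subset\mathrm M_n(F)$, and compact open subgroups
$H^1\subset J^1\subset J^0$, all normal in $J=K^\times J^0$. Put
$m=n/[K{:}F]$, and let $k$ be the residue field of $K$.

\begin{enumerate}
\item The group $J$ fixes $\theta$, the group $J^1$ is pro-$p$, and
$J^0/J^1\cong\GL_m(k)$. If $m=1$, inclusion induces an isomorphism
$K^\times/U_K^1\cong J/J^1$.
\item Let $(\pi',V)\in\mathcal A_n(F)$ be any representation containing
$\theta$, and let $\Lambda$ be the representation of $J$ on $V^\theta$. Then
$\pi'\cong\cInd_J^G\Lambda$. Moreover $\Lambda|_{J^0}\cong\eta\otimes\lambda$,
where $\eta$ is irreducible on $J^1$ and $\lambda$ is inflated from an
irreducible cuspidal representation of $\GL_m(k)$.
\end{enumerate}

Since $J/F^\times$ is compact, $\Lambda$ has finite image.

\subsection{}
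A lattice in an admissible representation $V$ is a $\Zl$-submodule $L$ such
that $L\cap V^U$ is a lattice in $V^U$ for every open pro-$p$ subgroup $U$. The
next result, due to Vign\'eras \cite{V1}, defines $[\pi]_\ell$. We include a
proof for completeness; its second paragraph follows \cite[3.4]{BHc}.

\begin{prop}
Let $(\pi,V)\in\mathcal A_n(F)$, and write $\pi=\cInd_J^G\Lambda$ as in 1.2.
The representations $\widetilde\Lambda$ and $\cInd_J^G\widetilde\Lambda$ are
irreducible. There is a $G$-stable lattice in $V$, and every such lattice has
reduction isomorphic to $[\pi]_\ell:=\cInd_J^G\widetilde\Lambda$.
\end{prop}

\begin{proof}
Let $Q\subset\GL_m(k)$ be the stabilizer of a non-zero vector. By \cite{Ge},
$\lambda|_Q$ is irreducible of dimension $\prod_{0<i<m}(|k|^i-1)$, which is the
prime-to-$p$ part of $|Q|$. As $\eta$ is irreducible on $J^1$, the
representation $\eta\otimes\lambda$ is irreducible on the inverse image of $Q$
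in $J^0$. By 1.1(2) it stays irreducible there after reduction. Hence
$\widetilde\Lambda$ is irreducible.

Let $M$ be a $J$-stable lattice in $\Lambda$. The module of $U$-fixed vectors
in $\cInd_J^GM$ is $\bigoplus_{x\in J\backslash G/U}M^{J\cap xUx^{-1}}$, and
almost all terms vanish by admissibility. So $\cInd_J^GM$ is a stable lattice,
with reduction $\cInd_J^G\widetilde\Lambda$. By 1.1(3), the $\theta$-isotypic
part of this reduction is the copy of $\widetilde\Lambda$ supported on $J$. A
non-zero $G$-subspace maps non-trivially to $\widetilde\Lambda$ by evaluation
at $1$, so it has non-zero $\theta$-isotypic part. It thus contains
$\widetilde\Lambda$, and is the whole space.

If $L$ is any stable lattice, then $\widetilde L^\theta\cong\widetilde\Lambda$.
Frobenius reciprocity gives an injection
$\cInd_J^G\widetilde\Lambda\to\widetilde L$. It is onto, since the $U$-fixed
vectors on both sides have dimension $\dim V^U$, for every open pro-$p$
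subgroup $U$.
\end{proof}

\section{Congruent pairs}

We establish the same alternative on the two sides of the correspondence,
treating each side separately.

\subsection{}
Both proofs end with the following remark.

\begin{lem}
Let $K/F$ be a finite extension. Either the norm $\mathrm N_{K/F}$ induces an
isomorphism $K^\times/U_K^1\to F^\times/U_F^1$, or there is a tame character
$\varkappa$ of $F^\times$, of prime order, with
$\varkappa\circ\mathrm N_{K/F}=1$.
\end{lem}

\begin{proof}
The cokernel of the induced map is finite. If it is non-trivial, it has a
character of prime order. If it is trivial, then $K$ and $F$ have the same
residue field $k$, so both groups are isomorphic to $\mathbb Z\times k^\times$.
A surjective endomorphism of a finitely generated abelian group is injective.
\end{proof}

\subsection{}
We begin with the linear group.

\begin{prop}
Let $\pi_1\equiv\pi_2$ in $\mathcal A_n(F)$. At least one of the following
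holds:
\begin{enumerate}
\item[(a)] $\pi_2\cong\chi\otimes\pi_1$, for a character $\chi$ of $F^\times$
of $\ell$-power order;
\item[(b)] there is a tame character $\varkappa$ of $F^\times$, of prime order,
such that $\varkappa\otimes\pi_i\cong\pi_i$ for $i=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\theta$, $J$, $K$, $m$ attached to $\pi_1$ as in 1.2. By 1.1(3), $\pi_2$
also contains $\theta$, and the representations $\Lambda_i$ of $J$ on the two
$\theta$-isotypic spaces are congruent. As $\pi_i\cong\cInd_J^G\Lambda_i$, any
tame character of prime order which is trivial on $\det J$ satisfies (b).

On $K^\times$, the determinant is $\mathrm N_{K/F}^{\,m}$. If $m>1$, we may
therefore take an unramified character of prime order dividing $m$. If $m=1$,
the map $\det:J/J^1\to F^\times/U_F^1$ is the one in 2.1 Lemma, and we may
assume it is an isomorphism. The $\Lambda_i$ are now irreducible on $J^1$, so
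1.1 Lemma gives $\Lambda_2\cong\xi\otimes\Lambda_1$. We can write
$\xi=\chi\circ\det$ with $\chi$ of $\ell$-power order, and (a) follows.
\end{proof}

\subsection{}
For the Weil group we use a variant of the Clifford theory in
\cite[\S1]{BHe}. We write $\Ind_{E/F}$ for induction from $\mathcal W_E$ to
$\mathcal W_F$.

\begin{prop}
Let $\sigma_1\equiv\sigma_2$ in $\mathcal G_n(F)$. At least one of the
following holds:
\begin{enumerate}
\item[(a)] $\sigma_2\cong\chi\otimes\sigma_1$, for a character $\chi$ of
$F^\times$ of $\ell$-power order;
\item[(b)] there is a tamely ramified cyclic extension $E/F$ of prime degree
$d$, and a pair $\rho_1\equiv\rho_2$ in $\mathcal G_{n/d}(E)$, such that
$\sigma_i\cong\Ind_{E/F}\rho_i$ for $i=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal P\subset\mathcal I\subset\mathcal W_F$ be the wild inertia and
inertia groups. An irreducible representation of a finite group is
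multiplicity-free on a normal subgroup with cyclic quotient. This applies to
both steps of the filtration, in any finite quotient of $\mathcal W_F$.

By 1.1(3), $\sigma_1|_{\mathcal P}\cong\sigma_2|_{\mathcal P}$. Let $\alpha$ be
an irreducible component, and $e$ the number of its $\mathcal I$-conjugates.
Let $\beta$ be an irreducible component of $\sigma_i|_{\mathcal I}$ which
contains $\alpha$. It contains $\alpha$ once, so $\dim\beta=e\dim\alpha$.
Therefore $\sigma_i|_{\mathcal I}$ is the sum of $f=n/(e\dim\alpha)$ distinct
conjugates of $\beta$, and the stabilizer of $\beta$ is $\mathcal W_{F'}$,
where $F'/F$ is unramified of degree $f$. Let $\mathcal W_K$ be the stabilizer
of $\alpha$ in $\mathcal W_{F'}$. The extension $K/F$ is finite and tamely
ramified, and depends on neither $i$ nor $\beta$.

By Clifford theory, the representation of $\mathcal W_{F'}$ on the space of
$\beta$ induces $\sigma_i$, and is itself induced by the representation of
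$\mathcal W_K$ on $\beta^\alpha$. Thus
$\sigma_i^\alpha=\bigoplus_\beta\beta^\alpha$ is a sum of representations of
$\mathcal W_K$, each of which extends $\alpha$ and induces $\sigma_i$. By
1.1(3), these summands have irreducible reductions, and
$\sigma_1^\alpha\equiv\sigma_2^\alpha$. We can therefore choose summands
$\Lambda_i$ of $\sigma_i^\alpha$ with
\[
\Lambda_1\equiv\Lambda_2,\qquad \Lambda_i|_{\mathcal P}\cong\alpha,\qquad
\sigma_i\cong\Ind_{K/F}\Lambda_i .
\]

Apply 2.1 Lemma to $K/F$. If it yields a character $\varkappa$, the class field
$E$ of $\varkappa$ lies in $K$, and (b) holds with
$\rho_i=\Ind_{K/E}\Lambda_i$. Otherwise, the tame character $\xi$ given by 1.1
Lemma is $\chi\circ\mathrm N_{K/F}$, with $\chi$ of $\ell$-power order, and (a)
holds.
\end{proof}

\section{Twisted characters}

In this section, $\varkappa$ is a tame character of $F^\times$ of finite order
$d\geqslant1$, and $G^+$ is its kernel in $G$. Every pro-$p$ subgroup of $G$
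lies in $G^+$. We allow $\ell$ to divide $d$.

\subsection{}
Let $Z\subset F^\times$ be the group generated by an element of positive
valuation. Given finitely many elements of $\mathcal A_n(F)$, we can choose $Z$
to act trivially in all of them. Let $\Omega$ be the set of
\emph{$\ell$-regular} elements of $G$, meaning those whose image in $G/Z$ lies
in a compact subgroup of pro-order prime to $\ell$. Equivalently, $g^r\in UZ$
for some $r$ prime to $\ell$ and some open pro-$p$ subgroup $U$. The set
$\Omega$ is open and stable under conjugation. If $g\in\Omega$ normalizes a
pro-$p$ subgroup $U$, then $Ug\subset\Omega$. Let $G^\el$ be the open set of
elements with irreducible separable characteristic polynomial, and put
$\Omega^\el=\Omega\cap G^\el$.

Let $(\pi,V)\in\mathcal A_n(F)$ be trivial on $Z$ and satisfy
$\varkappa\otimes\pi\cong\pi$. Choose an operator $A$ on $V$ such that
\[
A\,\pi(g)=\varkappa(g)\,\pi(g)A\quad(g\in G),\qquad A^d=1 .
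\]
It is unique up to a $d$-th root of unity. Its eigenspaces $V_\zeta$,
$\zeta^d=1$, satisfy $\pi(g)V_\zeta=V_{\varkappa(g)\zeta}$. Each $V_\zeta$ is
thus a representation of $G^+$ inducing $\pi$, and so is irreducible.

The character of an irreducible representation of an open normal subgroup of
$G$ is a locally integrable function, locally constant on the regular
semisimple set. This extension of Harish-Chandra's theorem holds in every
characteristic, by Lemaire \cite{Le}. Let $\Theta_\zeta$ be the character of
$V_\zeta$, extended by zero to $G$, and put
$\Theta_\pi^\varkappa=\sum_\zeta\zeta\,\Theta_\zeta$. Then
\begin{equation}\label{twisted}
\tr\big(\pi(f)A\big)=\int_{G/Z}f(g)\,\Theta^\varkappa_\pi(g)\,dg,\qquad
\Theta_\pi^\varkappa(xgx^{-1})=\varkappa(x)\,\Theta_\pi^\varkappa(g),
\end{equation}
for $f\in C_c^\infty(G/Z)$ and $x\in G$. When $\varkappa=1$, this function is
the ordinary character $\Theta_\pi$. We call two functions \emph{proportional}
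if each is a non-zero constant multiple of the other.

\begin{indep}
Let $\pi_1,\dots,\pi_r\in\mathcal A_n(F)$ be trivial on $Z$ and satisfy
$\varkappa\otimes\pi_i\cong\pi_i$.
\begin{enumerate}
\item If $\pi_1\equiv\pi_2$, then $\Theta^\varkappa_{\pi_1}$ and
$\Theta^\varkappa_{\pi_2}$ are proportional on $\Omega^\el$. If also
$\varkappa=1$, they are equal there.
\item If no two of the $\pi_i$ are congruent, the restrictions of the
$\Theta^\varkappa_{\pi_i}$ to $\Omega^\el$ are linearly independent.
\end{enumerate}
\end{indep}

For $\varkappa=1$, these restrictions are the Brauer characters of \cite{D1},
and part (1) is known from there. The proof occupies the rest of the section.

\subsection{}
We prove (1). With $(\pi,V)$ as in 3.1, take a $G$-stable lattice in $V$ and
let $L_\zeta$ be its projection to $V_\zeta$. This is a lattice in $V_\zeta$,
because the projection commutes with pro-$p$ subgroups. Also
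$\pi(g)L_\zeta=L_{\varkappa(g)\zeta}$, so $\bigoplus_\zeta L_\zeta$ is a
$G$-stable lattice. Its reduction $[\pi]_\ell$ is irreducible, by 1.3
Proposition, and is induced by each $\widetilde L_\zeta$. The
$\widetilde L_\zeta$ are therefore irreducible representations of $G^+$.

Let $L_{i,\zeta}$ be these lattices for $\pi_i$, $i=1,2$. By the
Jordan--H\"older theorem, $\widetilde L_{1,1}$ is isomorphic to some
$\widetilde L_{2,\zeta}$. Multiplying the operator $A$ of $\pi_2$ by a $d$-th
root of unity, we arrange that $\widetilde L_{1,1}\cong\widetilde L_{2,1}$.
Conjugation by $G$ then gives
$\widetilde L_{1,\zeta}\cong\widetilde L_{2,\zeta}$ for all $\zeta$.

It remains to see that $\widetilde L_\zeta$ determines $\Theta_\zeta(g)$ for
$g\in\Omega^\el\cap G^+$. Being compact modulo $Z$, the element $g$ normalizes
arbitrarily small open pro-$p$ subgroups $U$. Once $\Theta_\zeta$ is constant
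on $gU$, the value $\Theta_\zeta(g)$ is the trace of $g$ on $V_\zeta^U$. The
eigenvalues of $g$ on this space are roots of unity of order prime to $\ell$.
They are thus determined by their reductions, which are the eigenvalues of $g$
on $\widetilde L_\zeta^U$. \qed

\subsection{}
For (2) we need a form of the Selberg principle (cf.\ \cite{HC}). Call
$f\in C_c^\infty(G/Z)$ a \emph{cusp form} if $\int_Nf(xuy)\,du=0$ whenever
$x,y\in G$ and $N$ is the unipotent radical of a proper parabolic subgroup.
Matrix coefficients of irreducible cuspidal representations of $G/Z$ are cusp
forms, since the Jacquet modules vanish. So are their complex conjugates.

\begin{lem}
Let $\Phi$ be a locally integrable function on $G/Z$ which vanishes on $G^\el$
and satisfies $\Phi(xgx^{-1})=\varkappa(x)\Phi(g)$. Then
$\int_{G/Z}f\,\Phi\,dg=0$ for every cusp form $f$.
\end{lem}

\begin{proof}
The function $\Phi$ vanishes on any maximal torus on which $\varkappa$ is
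non-trivial. By the Weyl integration formula, it is enough to show that
\[
\int_{G/T}f(xtx^{-1})\,\varkappa(x)\,dx=0
\]
when $t$ is a regular element of a non-elliptic maximal torus $T\subset G^+$.
The integrand has compact support. There is a proper parabolic subgroup $MN$
with $T\subset M$. Use the Iwasawa decomposition $x=yuz$, with $y$ in a maximal
compact subgroup, $u\in N$ and $z\in M/T$, and put $s=ztz^{-1}$. The character
$\varkappa$ is trivial on $N$, and $u\mapsto usu^{-1}s^{-1}$ is a bijection of
$N$ with constant Jacobian. The integral over $u$ is therefore a multiple of
$\int_Nf(yusy^{-1})\,du=0$.
\end{proof}

\subsection{}
We prove (2). Suppose that $\sum_ic_i\Theta^\varkappa_{\pi_i}$ vanishes on
$\Omega^\el$, with the $c_i$ not all zero. After scaling and renumbering, all
$c_i$ lie in $\Zl$ and $c_1=1$.

Take $\theta$, $H^1$, $J$ attached to $\pi_1$ as in 1.2. Let $V_i$ be the space
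of $\pi_i$ and $A_i$ its operator from 3.1. Let $\Lambda_i$ be the
representation, possibly zero, of $J$ on $V_i^\theta$. Since $H^1\subset G^+$,
the operator $A_i$ restricts to an automorphism $B_i$ of $V_i^\theta$. Define
\[
\phi(j)=\sum_ic_i\tr\big(\Lambda_i(j)B_i\big),\qquad j\in J,
\]
and extend $\phi$ by zero to $G$. If $\Lambda_i\ne0$, then
$\pi_i\cong\cInd_J^G\Lambda_i$, so a coefficient of $\Lambda_i$ extended by
zero is a coefficient of $\pi_i$. Hence $\phi$ and its complex conjugate
$\bar\phi$ are cusp forms.

We first show that $\phi$ vanishes on $\Omega\cap J$. Let $\mathbf 1_\Omega$ be
the characteristic function of $\Omega$, and put $f=\mathbf 1_\Omega\,\bar\phi$.
As $\Omega\cap J$ is a union of $H^1$-cosets, $f$ lies in $C_c^\infty(G/Z)$ and
satisfies $f(hg)=\theta(h)^{-1}f(g)$ for $h\in H^1$. The image of $\pi_i(f)$ is
therefore contained in $V_i^\theta$, whence
\[
\tr\big(\pi_i(f)A_i\big)=\int_{J/Z}f(j)\tr\big(\Lambda_i(j)B_i\big)\,dj .
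\]
Apply 3.3 Lemma to the cusp form $\bar\phi$ and the function
$\Phi=\mathbf 1_\Omega\sum_ic_i\Theta_{\pi_i}^\varkappa$. With \eqref{twisted},
it gives
\[
0=\int_{G/Z}\bar\phi\,\Phi\,dg=\sum_ic_i\tr\big(\pi_i(f)A_i\big)
=\int_{(\Omega\cap J)/Z}|\phi(j)|^2\,dj .
\]
So $\phi$ does vanish on $\Omega\cap J$.

Next we show that $\phi(j)\in\mathfrak P$ for every $j\in J$. If $j\notin G^+$,
the identity
\[
\tr\big(\Lambda_i(j)B_i\big)=\tr\big(B_i\Lambda_i(j)\big)
=\varkappa(j)\tr\big(\Lambda_i(j)B_i\big)
\]
gives $\phi(j)=0$. If $j\in G^+$, write $j=su$ in the profinite group
$(J\cap G^+)/Z$, where $s$ is $\ell$-regular, $u$ is a pro-$\ell$ element and
$su=us$. The operators $\Lambda_i(s)$, $\Lambda_i(u)$, $B_i$ commute and have
finite order, and the eigenvalues of $\Lambda_i(u)$ are congruent to $1$ modulo
$\mathfrak P$. Hence $\phi(j)\equiv\phi(s)=0\pmod{\mathfrak P}$.

Finally, $\Lambda_i(J)$ and $B_i$ generate a finite group, so they stabilize a
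lattice $M_i$ in $V_i^\theta$. Reducing, we have
\[
\sum_i\tilde c_i\tr\big(\widetilde\Lambda_i(j)\widetilde B_i\big)=0,
\qquad j\in J .
\]
By 1.3 Proposition, the non-zero $\widetilde\Lambda_i$ are irreducible and
induce the $[\pi_i]_\ell$, so they are pairwise inequivalent. The group algebra
$\Fl[J]$ therefore maps onto $\prod_i\operatorname{End}\widetilde M_i$. It
follows that $\tilde c_1\widetilde B_1=0$. This is impossible, since $c_1=1$
and $\widetilde B_1$ is an automorphism of a non-zero space. \qed

\section{Main Theorem}

We apply the Independence Theorem to each side of the automorphic induction
identity, and then argue by induction on $n$.

\subsection{}
The Langlands correspondence \cite{LRS}, \cite{HT}, \cite{H1} is class field
theory when $n=1$. It satisfies
${}^L(\chi\otimes\sigma)=\chi\otimes{}^L\sigma$ for characters $\chi$ of
$F^\times$, and it commutes with automorphisms of the local field. We need one
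further property, its compatibility with cyclic automorphic induction
\cite{HH}, \cite{H2}, \cite{HL}. We state this in the form used in \cite{BHt}
and \cite{BHe}.

Let $E/F$ be cyclic of degree $d$ dividing $n$, with Galois group $\Gamma$, and
let $\varkappa$ be a character of $F^\times$ with kernel
$\mathrm N_{E/F}(E^\times)$. Embed $G_E=\GL_{n/d}(E)$ in $G$ by choosing an
$F$-basis of $E^{n/d}$. Let $\rho\in\mathcal G_{n/d}(E)$ be such that
$\sigma=\Ind_{E/F}\rho$ is irreducible, and put $\tau={}^L\rho$,
$\pi={}^L\sigma$. Then $\varkappa\otimes\pi\cong\pi$. The function
$\Theta^\varkappa_\pi$ vanishes at elements of $G^\el$ having no conjugate in
$G_E$, and
\begin{equation}\label{AI}
\Theta_\pi^\varkappa(h)=c\;\delta(h)\sum_{\gamma\in\Gamma}\Theta_{\tau^\gamma}(h),
\qquad h\in G_E\cap G^\el .
\end{equation}
Here $c$ is a non-zero constant, which may depend on $\rho$ and on the operator
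$A$. The transfer factor $\delta$ is a nowhere vanishing function which does
not depend on $\rho$. We use nothing else about $c$ or $\delta$.

\subsection{}
Suppose now that $E/F$ is tamely ramified, so that $\varkappa$ is tame.

\begin{prop}
For $i=1,2$, let $\rho_i\in\mathcal G_{n/d}(E)$ be such that
$\sigma_i=\Ind_{E/F}\rho_i$ is irreducible. Put $\tau_i={}^L\rho_i$ and
$\pi_i={}^L\sigma_i$. Then $\pi_1\equiv\pi_2$ if and only if
$\tau_1\equiv\tau_2^\gamma$ for some $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Choose $Z\subset F^\times$ acting trivially in the $\pi_i$ and the $\tau_i$,
and use it for both $G$ and $G_E$. The set of $\ell$-regular elements of $G_E$
is then $\Omega_E=\Omega\cap G_E$. We show that the following are equivalent:
\begin{enumerate}
\item $\pi_1\equiv\pi_2$;
\item $\Theta^\varkappa_{\pi_1}$ and $\Theta^\varkappa_{\pi_2}$ are
proportional on $\Omega^\el$;
\item $\sum_\gamma\Theta_{\tau_1^\gamma}$ and
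$\sum_\gamma\Theta_{\tau_2^\gamma}$ are proportional on
$\Omega_E^\el=\Omega_E\cap G_E^\el$;
\item $\tau_1\equiv\tau_2^\gamma$ for some $\gamma\in\Gamma$.
\end{enumerate}

The equivalence of (1) and (2) is the Independence Theorem for $G$.

By 4.1 and \eqref{twisted}, condition (2) says that the two sums in (3) are
proportional on $\Omega_E\cap G^\el$. Now $G_E\cap G^\el$ consists of the
$h\in G_E^\el$ with $F[h]=E[h]$. It is dense in $G_E^\el$, because the
separable extension $E[h]/F$ has only finitely many intermediate fields. Since
$\Omega_E$ is open and the sums are locally constant on $G_E^\el$, conditions
(2) and (3) are equivalent.

Lastly, apply the Independence Theorem to $G_E$ and the trivial character. By
its first part, (4) implies that the sums in (3) are equal on $\Omega^\el_E$.
Conversely, group the terms of both sums by congruence class. The class of
$\tau_1$ has a positive integer coefficient in the first sum. If (3) holds,
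linear independence forces this class to occur in the second, which is (4).
\end{proof}

\subsection{}
We prove the Main Theorem by induction on $n$, for all $F$ at once. The case
$n=1$ is class field theory. Let $n>1$, let
$\sigma_1,\sigma_2\in\mathcal G_n(F)$, and put $\pi_i={}^L\sigma_i$.

For a character $\chi$ of $\ell$-power order, the relations
$\sigma_2\cong\chi\otimes\sigma_1$ and $\pi_2\cong\chi\otimes\pi_1$ are
equivalent. When they hold, both pairs are congruent, since $\tilde\chi=1$. We
may therefore exclude alternative (a) in 2.2 and in 2.3.

Suppose $\sigma_1\equiv\sigma_2$. By 2.3 Proposition,
$\sigma_i=\Ind_{E/F}\rho_i$, where $E/F$ is tamely ramified and cyclic of prime
degree, and $\rho_1\equiv\rho_2$. The inductive hypothesis gives
${}^L\rho_1\equiv{}^L\rho_2$, and 4.2 Proposition gives $\pi_1\equiv\pi_2$.

Suppose $\pi_1\equiv\pi_2$. By 2.2 Proposition, a tame character $\varkappa$ of
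prime order $d$ fixes both $\pi_i$, and hence both $\sigma_i$. Let $E$ be its
class field. By Clifford theory, $\sigma_i=\Ind_{E/F}\rho_i$ with
$\rho_i\in\mathcal G_{n/d}(E)$. By 4.2 Proposition,
${}^L\rho_1\equiv({}^L\rho_2)^\gamma={}^L(\rho_2^\gamma)$ for some
$\gamma\in\Gamma$. The inductive hypothesis gives $\rho_1\equiv\rho_2^\gamma$,
and so
\[
\sigma_1=\Ind_{E/F}\rho_1\equiv\Ind_{E/F}\rho_2^\gamma=\sigma_2 .
\]
Both implications are established. \qed

\end{document}
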